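\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQb}{\bar{\QQ}}
\newcommand{\kb}{\bar{k}}
\newcommand{\At}{\tilde{A}}
\newcommand{\Gt}{\tilde{\Gamma}}
\newcommand{\pit}{\tilde{\pi}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\Lb}{\bar{\Lambda}}
\newcommand{\phib}{\bar{\varphi}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

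\title[Galois covers with prescribed obstruction]{Galois covers with prescribed obstruction to descent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which cohomology classes occur as the obstruction for a $G$-cover of the projective line to descend to its field of moduli. Over a number field or a $p$-adic field $k$, every class in $H^2(k,C)$, for every finite abelian group $C$, occurs for a $G$-cover with center $C$ and branch locus $\{0,1,\infty\}$. If $k$ is $p$-adic and $p\nmid|C|$, every nonzero class also occurs with $p\nmid|G|$ and four rational branch points. Both numbers of branch points are minimal. As an application, we show that the local-global principle for fields of definition of $G$-covers fails over $\QQ(\sqrt7)$.
\end{abstract}

\maketitle

\section*{Introduction}

A rational point on a Hurwitz space does not always give a regular realization of the group in question. Let $G$ be a finite group with center $C$, and let $f:Y\to\PP^1$ be a $G$-cover over the algebraic closure of a field $k$ of characteristic $0$. Suppose that $k$ is a {\em field of moduli} of $f$, so that $f$ is isomorphic to all its conjugates over $k$. Then there is a class $\omega(f)\in H^2(k,C)$ which vanishes exactly when $f$, together with its $G$-action, has a model over $k$; see \cite{DD}.

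Several results force this obstruction to vanish. D\`ebes and Douai \cite{DD} proved that over a number field it vanishes as soon as it does so over all completions, except possibly in the special case of the Grunwald--Wang theorem. D\`ebes and Harbater \cite{DH} proved that it vanishes over a $p$-adic field if $p\nmid|G|$ and the branch points do not coalesce modulo $p$. In the other direction, Coombes and Harbater \cite{CH} gave a nonzero example over $\RR$. Wewers \cite{W} developed a method to compute $\omega(f)$ for covers with tame admissible reduction. For each prime $p>5$ he obtained an $\At_5$-cover with four branch points and nonzero obstruction in $H^2(\QQ_p,\pm1)$. In this paper we determine all classes that occur.

\vspace{2ex}
To explain the results, say that $f$ {\em realizes} a class $\omega\in H^2(k,C)$ if $k$ is a field of moduli of $f$ and some isomorphism $C\cong Z(G)$ takes $\omega$ to $\omega(f)$. Our main result is Theorem \ref{mainthm}: {\em if $k$ is a number field or a $p$-adic field and $C$ is any finite abelian group, then every class in $H^2(k,C)$ is realized by a $G$-cover with branch locus $\{0,1,\infty\}$.} For a number field, the cover can be chosen with field of moduli exactly $k$. There is no restriction on $p$, and $p$ may divide the order of the class. Fewer branch points are impossible for $\omega\ne0$, because cyclic covers are unobstructed. Over an arbitrary field of characteristic $0$, every class is still realized, and the branch locus can be taken to be $\{0,1,\infty\}$ precisely when the class comes from a number field.

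It follows that the exception in the theorem of D\`ebes and Douai is necessary. There is a three-point $G$-cover with field of moduli $\QQ(\sqrt7)$ which is defined over all completions of this field but not over the field itself (Corollary \ref{hassecor}). We also find the sets of places at which a $G$-cover with field of moduli $\QQ$ can fail to be defined. They are all finite sets other than $\{2\}$, $\{3\}$ and $\{\infty\}$ (Corollary \ref{placecor}).

The setting of \cite{W}, where $k$ is $p$-adic and $p\nmid|G|$, needs a different construction, since three rational branch points then give no obstruction. We prove in Theorem \ref{tamethm} that {\em if $p\nmid|C|$, every nonzero class in $H^2(k,C)$ is realized with $p\nmid|G|$ and branch locus $\{0,\pi,1,\infty\}$}, where $\pi$ is a uniformizer.

In these two theorems the group $G$ depends on $\omega$ and is very large. For a given group $G$ over a $p$-adic field, a theorem of Pop quickly gives the complete list of obstructions (Proposition \ref{largeprop}). Similarly, a construction of Mestre shows that the $\At_5$-covers of the ramification type used in \cite{W} realize all of $H^2(k,\pm1)$ over number fields and $p$-adic fields, including $p=2,3,5$ (Proposition \ref{a5prop}). We do not determine the list for an arbitrary given group over a number field. Already for $\omega=0$ this is the regular inverse Galois problem.

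We should compare these results with what is known in other categories. Bragg and Lieblich \cite{BL} showed that every Deligne--Mumford gerbe over a field is a residual gerbe of the stack of curves. Counterexamples to the local-global principle are known for covers without a group action \cite{CR}, for curves \cite{CHal} and for Belyi pairs of genus one \cite{Mol}. Buonerba \cite{Bu} showed that every number field is the field of moduli of a Hurwitz curve. The additional difficulty for $G$-covers is that the Galois group of $k$ has to act on $G$ by {\em inner} automorphisms. If one composes a cover with a Belyi map and takes the Galois closure, this property is usually lost, because the field of constants grows. For example, the Belyi maps of \cite[Theorem 4.1]{Bu} are shown to have a constant field extension of degree $2^a3^b$. Our main step is a version of Belyi's algorithm which introduces no constants and leaves the center and the obstruction unchanged. The functions we use generalize the products of linear factors in Belyi's second proof \cite{Be}.

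\vspace{2ex}
The paper has two sections. Section 1 contains the constructions which work over general fields. Section 2 treats number fields and $p$-adic fields and contains the two main theorems.

\section{General constructions}

In Section \ref{real} we express the condition $\omega(f)=\omega$ in terms of an extension of the fundamental group. In Section \ref{ind} we study induction along a cover. Section \ref{any} shows that every class is realized if the branch locus is unrestricted, and Section \ref{fixed} deals with a fixed group.

All fields have characteristic $0$, and $C$ is a finite abelian group with trivial Galois action. The commutator subgroup of a group $H$ is denoted by $H'$. Homomorphisms of profinite groups are continuous.

\subsection{Realizations of a class} \label{real}

Let $k$ be a field and $\Gamma_k=\Gal(\kb/k)$. For a smooth, geometrically connected curve $V$ over $k$, put $\Delta_V=\pi_1(V_{\kb})$.

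Let $U\subset\PP^1_k$ be open and nonempty. A $G$-cover $f$ over $\kb$, unramified over $U$, is given by a surjection $\Phi:\Delta_U\to G$, up to conjugation in $G$. A rational point of $U$ gives a decomposition $\pi_1(U)=\Delta_U\rtimes\Gamma_k$. The field $k$ is a field of moduli of $f$ if for each $\sigma\in\Gamma_k$ there is an $h_\sigma\in G$ with
\begin{equation} \label{fomeq}
  \Phi({}^\sigma\gamma)=h_\sigma\Phi(\gamma)h_\sigma^{-1},\qquad \gamma\in\Delta_U.
\end{equation}
The $h_\sigma$ define a homomorphism $\phib:\Gamma_k\to G/Z(G)$. For any such homomorphism, let $\partial\phib\in H^2(k,Z(G))$ be the class of the pullback of the extension $G\to G/Z(G)$. The obstruction is $\omega(f)=\partial\phib$. It is independent of the rational point and commutes with extension of $k$. It vanishes if and only if $k$ is a field of definition of $f$; see \cite{DD} or \cite[\S1.1]{W}. For a $G$-cover over $\QQb$, {\em the} field of moduli is the fixed field of the stabilizer of its isomorphism class in $\Gamma_\QQ$.

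Now let $\omega\in H^2(k,C)$ be given. Fix a central extension $1\to C\to\Gt\to\Gamma_k\to1$ with class $\omega$, and put
\[
   \pit(V):=\pi_1(V)\times_{\Gamma_k}\Gt .
\]
This group contains $\Delta_V\times C$, and $C$ is central in it.

\begin{defn}
A {\em realization} of $\omega$ on $U$ is a homomorphism $\Phi:\pit(U)\to G$ to a finite group which maps $\Delta_U$ onto $G$ and maps $C$ isomorphically onto $Z(G)$.
\end{defn}

A realization remains one when $U$ is made smaller.

\begin{lem} \label{reallem}
A $G$-cover $\Phi:\Delta_U\to G$ realizes $\omega$ if and only if it extends to a realization of $\omega$ on $U$.
\end{lem}

\begin{proof}
We have $\pit(U)=\Delta_U\rtimes\Gt$. An extension of $\Phi$ is therefore a homomorphism $\Gt\to G$ whose values are elements $h_\sigma$ as in \eqref{fomeq}. In other words, $k$ must be a field of moduli and $\Gt\to G$ must lift $\phib$. A lift restricting to a given isomorphism $\iota:C\to Z(G)$ exists if and only if $\iota_*\omega=\partial\phib$.
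\end{proof}

\subsection{Induced covers} \label{ind}

For a finite group $H$, we let $H\wr S_N=H^N\rtimes S_N$ act on the disjoint union of $N$ copies of $H$, called the {\em blocks}. An element which stabilizes a block acts on it by left multiplication with an element of $H$. Let
\[
   \nu:H\wr S_N\to H\ab,\qquad (h_1,\dots,h_N;\sigma)\mapsto h_1\cdots h_N .
\]

Let $X$ be a smooth, projective, geometrically connected curve and $\beta:X\to\PP^1_k$ a morphism of degree $N$, \'etale over $U$. Put $V=\beta^{-1}(U)$. Then $\pit(V)$ has index $N$ in $\pit(U)$. After a choice of coset representatives, a homomorphism $\Phi:\pit(V)\to H$ with $\Phi(C)\subset Z(H)$ {\em induces} a homomorphism
\[
   \Psi:\pit(U)\to H\wr S_N .
\]
The following properties are immediate from the definition of induction.
\begin{enumerate}
\item[(I1)] The action on the set of blocks is the monodromy action of $\beta$. The stabilizer of the first block is $\pit(V)$, which acts on it through $\Phi$.
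\item[(I2)] For $c\in C$ we have $\Psi(c)=(\Phi(c),\dots,\Phi(c))$.
\item[(I3)] Let $\gamma_t\in\Delta_U$ generate an inertia group at $t\in\PP^1(\kb)$. Its cycles on the set of blocks correspond to the points $x\in\beta^{-1}(t)$, and their lengths are the ramification indices $e_x$. The element $\gamma_t^{e_x}$ acts on each block of the cycle of $x$ by a generator of an inertia group of $\Phi$ at $x$, up to conjugacy in $H$.
\item[(I4)] The character $\nu\circ\Psi$ is the corestriction of $\Phi\ab:\pit(V)\to H\ab$.
\end{enumerate}

We need a criterion for the image of $\Delta_U$ to be large. For other results of this kind on composite covers, see \cite{KNR}.

\begin{lem} \label{wreathlem}
Let $N\ge5$, and let $G\subset H\wr S_N$ be a subgroup with the following properties.
\begin{enumerate}
\item[(i)] $G$ maps onto $S_N$, and the stabilizer of the first block maps onto $H$.
\item[(ii)] Some $\tau\in G$ permutes three blocks cyclically and fixes all other blocks pointwise.
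\item[(iii)] $H$ is generated, as a normal subgroup, by the elements $h$ for which some element of $G$ acts on one block by $h$ and fixes two other blocks pointwise.
\end{enumerate}
Then $G$ contains every element of $\ker\nu$ which induces an even permutation of the blocks. Moreover, $Z(G)$ is contained in the diagonal copy of $Z(H)$.
\end{lem}

\begin{proof}
Let $H_0\subset H$ be the subgroup of those $h$ for which some $g\in G$ acts on block $1$ by $h$ and trivially on blocks $2$ and $3$. The conjugates of $\tau$ which do not move block $1$ generate a group which fixes this block pointwise and induces $A_{N-1}$ on the others. Since $A_{N-1}$ is $2$-transitive, (i) shows that the subgroup of $G$ stabilizing each of the blocks $1,2,3$ still induces all of $H$ on block $1$. Hence $H_0$ is normal in $H$. By (i) and (iii), $H_0=H$.

We may assume that $\tau$ induces the cycle $(1\,2\,3)$. Let $h\in H$, and let $g$ be as above. Then $g$ is the product of $(h,1,\dots,1)$ and an element commuting with $\tau$. So
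\[
  g\tau g^{-1}\tau^{-1}=(h,h_2,1,1,\dots,1),\qquad
  g\tau^{-1}g^{-1}\tau=(h,1,h_3,1,\dots,1),
\]
with $h_2$ and $h_3$ conjugate to $h^{-1}$. The commutators of elements of the first kind with elements of the second kind generate $H'\times1\times\dots\times1$. Thus $G\supset(H')^N$. Modulo $(H')^N$, the conjugates of the elements of the first kind generate $B:=H^N\cap\ker\nu$. So $G\supset B$.

The group $G/B\subset H\ab\times S_N$ maps onto $S_N$, so its commutator subgroup is $1\times A_N$. This proves that $G\supset B\rtimes A_N$, which is the first assertion. A central element of $G$ lies in $H^N$ because $Z(S_N)=1$. It is diagonal because it commutes with $A_N$. Its entries lie in $Z(H)$ because it commutes with $B$.
\end{proof}

\subsection{Covers with arbitrary branch locus} \label{any}

As in \cite{BL}, we start from a curve over which the given class splits.

\begin{prop} \label{anyprop}
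For every field $k$, every class $\omega\in H^2(k,C)$ is realized by a cover with group $C\wr S_N$, for some $N\ge3$.
\end{prop}

\begin{proof}
The class $\omega$ is inflated from a central extension $E$ of a finite Galois group $\Gal(L/k)$ by $C$. Let $E$ act on $L(x_g:g\in E)$, through $\Gal(L/k)$ on the constants and by translation on the variables. The action is faithful, and the fixed field is a regular extension of $k$. Hence there is a smooth, geometrically connected affine variety $Z$ over $k$ such that $\pi_1(Z)\to\Gal(L/k)$ lifts to $E$. By Bertini's theorem, $Z$ contains a smooth, geometrically connected curve $V_0$. The central extension $\pit(V_0)\to\pi_1(V_0)$ splits, so there is a homomorphism $\Phi_0:\pit(V_0)\to C$ which is the identity on $C$. Let $X$ be the smooth completion of $V_0$.

Abelian groups are regular Galois groups over $\QQ$ \cite[\S4.2]{Topics}. So there are a finite closed set $S_0\subset\mathbb{A}^1_k$ and a character $\psi:\pi_1(\PP^1_k-S_0)\to C$ whose inertia groups generate $C$. Choose a nonconstant $u\in k(X)$. After adding a constant to $u$, we may assume that $\Sigma:=u^{-1}(S_0)$ lies in $V_0$ and that $u$ is unramified along $\Sigma$. Then
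\[
   \Phi:=\Phi_0\cdot u^*\psi:\ \pit(V_0-\Sigma)\to C
\]
is the identity on $C$, and its inertia groups at the points of $\Sigma$ generate $C$.

Let $\beta:X\to\PP^1_k$ be given by a general pencil in a complete linear system of large degree $N$. Then $\beta$ is simply branched and injective on the geometric points of $\Sigma\cup(X-V_0)$, and $\beta(\Sigma)$ contains no branch point of $\beta$. Induce $\Phi$ along $\beta$, over a sufficiently small $U$. The image of $\Psi(\Delta_U)$ in $S_N$ is transitive and generated by transpositions, hence equal to $S_N$. For $x\in\Sigma$, (I3) shows that $\Psi(\gamma_{\beta(x)})$ lies in $C^N$, that one entry generates the inertia group of $\Phi$ at $x$, and that the other entries are trivial. Hence $\Psi(\Delta_U)=C\wr S_N$. The center of this group is the diagonal copy of $C$. By (I2), $\Psi$ is a realization of $\omega$.
\end{proof}

\subsection{Covers with a given group} \label{fixed}

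A field is {\em large} if every smooth curve with a rational point has infinitely many. Examples are $\RR$, the $p$-adic fields and $k((t))$. Pop \cite{Pop} proved the following for a large field $k$. If a finite quotient $Q$ of $\Gamma_k$ acts on a finite group $G$, then for some $U\subset\PP^1_k$ there is a homomorphism $\pi_1(U)\to G\rtimes Q$ which lifts $\pi_1(U)\to Q$ and maps $\Delta_U$ onto $G$.

\begin{prop} \label{largeprop}
Let $k$ be large and $G$ a finite group. The obstructions of the $G$-covers with field of moduli $k$ are exactly the classes $\partial\phib$, for $\phib\in\Hom(\Gamma_k,G/Z(G))$.
\end{prop}

\begin{proof}
Every obstruction has this form by definition. Conversely, let $Q$ be the image of $\phib$, acting on $G$ by conjugation, and let $\tilde Q\subset G$ be its preimage. We may take $\Gt=\Gamma_k\times_Q\tilde Q$. Pop's homomorphism lifts to $\pit(U)\to G\rtimes\tilde Q$. Its composite with the multiplication homomorphism $G\rtimes\tilde Q\to G$ is a realization of $\partial\phib$ which is the identity on $Z(G)$.
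\end{proof}

Let $\At_5$ be the nonsplit central extension of $A_5$ by $\pm1$.

\begin{prop} \label{a5prop}
Let $k$ be any field and $\phib\in\Hom(\Gamma_k,A_5)$. Then $\partial\phib$ is realized by an $\At_5$-cover with four branch points, all of index $3$. If $k$ is a number field or a $p$-adic field, every class in $H^2(k,\pm1)$ arises in this way.
\end{prop}

\begin{proof}
Mestre \cite{Me} proved the following; see also \cite[\S9.3]{Topics}. For every monic quintic $P\in k[x]$ in a certain dense open set, there is a $Q\in k[x]$ of smaller degree such that $P/Q$ has degree $5$, geometric monodromy group $A_5$, and exactly four branch points, with $3$-cycles as branch cycles. The characteristic polynomials of the elements of the quintic \'etale algebra defined by $\phib$ are Zariski dense. So we may choose $P$ separable and such that $\Gamma_k$ acts on its roots through $\phib$. We obtain a homomorphism $\bar\Phi:\pi_1(U)\to A_5$ whose restriction to the section at $0$ is $\phib$.

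Each branch cycle has a unique lift of order $3$ to $\At_5$. By Serre's formula \cite{Lift}, for a cover of genus $0$ with odd ramification indices $e_x$ the product of the lifts of odd order is $(-1)^{\sum(e_x^2-1)/8}$. Here it is $1$. So $\bar\Phi|_{\Delta_U}$ has a unique lift $\Phi:\Delta_U\to\At_5$ with inertia groups of odd order, and $\Phi$ is surjective because the extension does not split. By uniqueness, \eqref{fomeq} holds for any lifts $h_\sigma$ of $\phib(\sigma)$. This proves the first assertion.

The preimage of a Klein four-group of $A_5$ is a quaternion group. If $\phib$ maps into this four-group and is given by $a,b\in k^*/k^{*2}$, then Witt's formula (see the proof of \cite[Proposition 1.7]{W}) gives
\[
  \partial\phib=(a,b)+(-1,a)+(-1,b)=(-a,-b)+(-1,-1).
\]
Over a number field or a $p$-adic field, every class in $H^2(k,\pm1)$ is a quaternion class. Apply this to $\omega+(-1,-1)$, for any given $\omega$.
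\end{proof}

\section{Galois covers over number fields and $p$-adic fields}

In Section \ref{func} we construct the rational functions for our version of Belyi's algorithm. In Section \ref{three} we show that induction along these functions preserves realizations, and we deduce the main theorem. Section \ref{local} gives the applications to local-global questions. Section \ref{groups} is group-theoretic preparation for Section \ref{tame}, where we treat groups of order prime to $p$.

\subsection{A family of rational functions} \label{func}

Let $S\subset\QQb$ be a finite set, stable under $\Gamma_\QQ$. Let $n(S)$ be the number of its irrational points, and put $d=\max(n(S),1)$.

\begin{lem} \label{funclem}
Let $m>0$ be an even integer. There are a prime $e>\max(d,m)$ and a function $\beta\in\QQ(x)$ of degree $N\ge2e+2d+|S|$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\beta(\infty)=1$, with ramification index $e$. The differential $d\beta/\beta$ has $d-1$ zeros on the affine line, counted with multiplicity.
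\item[(b)] The poles of $\beta$ are rational, lie outside $S$ and have orders divisible by $m$. Their number is odd.
\item[(c)] There are two zeros of $\beta$ outside $S$ whose orders are prime to $m$.
\item[(d)] All irrational points of $S$ are zeros of $\beta$. If $n(S)=0$, all points of $S$ are zeros of $\beta$.
\item[(e)] The geometric monodromy group of $\beta$ is $S_N$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a large prime $e\equiv1\pmod4$. We shall choose a $\Gamma_\QQ$-stable set $D\subset\QQb$ with $d$ elements and rational numbers $c_1<\dots<c_e$ outside $D$. Given these, put
\[
  T(x)=\prod_{j}(x-c_j),\qquad
  L_j(x)=\prod_{i\ne j}\frac{x-c_i}{c_j-c_i},\qquad
  \rho_j=-\sum_{\alpha\in D}L_j(\alpha)\in\QQ .
\]
Then $\sum_j\rho_j=-d$, since $\sum_jL_j=1$. Comparing residues, we find
\begin{equation} \label{parteq}
  \sum_{\alpha\in D}\frac1{x-\alpha}+\sum_{j=1}^e\frac{\rho_j}{x-c_j}
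  =\frac1{T(x)}\sum_{\alpha\in D}\frac{T(\alpha)}{x-\alpha}.
\end{equation}

We first arrange that
\begin{equation} \label{signeq}
  (-1)^j\rho_j>0\quad(1\le j\le e),\qquad \sum_{\alpha\in D}T(\alpha)\ne0 .
\end{equation}
Note that $L_j(a)$ has sign $(-1)^{j-1}$ for real $a<c_1$. If $n(S)=0$, choose the $c_j$ such that $S\subset\{c_6,c_8,\dots,c_{e-1}\}$, and let $D=\{a\}$ with $a<c_1$ rational. If $n(S)>0$, let $D$ be the set of irrational points of $S$, and let $c_j=\lambda j$ for a rational $\lambda>0$. As $\lambda\to\infty$, we have $L_j(\alpha)\to(-1)^{j-1}\binom ej$ and $T(\alpha)/\lambda^e\to-e!$. So for large $\lambda$, \eqref{signeq} holds and no $c_j$ lies in $S$.

Next we move $c_4$ and keep the other points fixed. By weak approximation, $c_4$ can be taken arbitrarily close to its old value in $\RR$, and arbitrarily close to $c_2$ in $\QQ_\ell$ for all primes $\ell\mid m$. The first requirement preserves \eqref{signeq} and the condition $c_4\notin S\cup D$. As a function of $c_4$, the number $\rho_4$ is a nonzero constant divided by $\prod_{i\ne4}(c_4-c_i)$, whereas $\rho_j$ is regular at $c_4=c_2$ for $j\ne2,4$. Hence $v_\ell(\rho_4)\to-\infty$, while $v_\ell(\rho_j)$ stays bounded below for $j\ne2,4$. Since $\sum\rho_j=-d$, we eventually have $v_\ell(\rho_2)=v_\ell(\rho_4)$.

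Let $r_0>0$ be the least common denominator of the $\rho_j$, and put $r_j=r_0\rho_j$. Then $\gcd(r_0,\dots,r_e)=1$. By the last paragraph we may assume that $r_2$ and $r_4$ are prime to $m$, that all other $r_j$ are divisible by $m$, and that $r_0\ge2e+2d+|S|$. Define
\[
   \beta(x)=\prod_{\alpha\in D}(x-\alpha)^{r_0}\prod_{j=1}^e(x-c_j)^{r_j}.
\]
Then $N\ge r_0$ and $\beta(\infty)=1$. The poles are the $c_j$ with $j$ odd, and there are $(e+1)/2$ of them. This gives (b), (c) and (d). By \eqref{parteq} and \eqref{signeq},
\[
   \frac{d\beta}{\beta}=\frac{R(x)\,dx}{T(x)\prod_{\alpha\in D}(x-\alpha)}
\]
with $R$ of degree exactly $d-1$. There is no cancellation, because all residues are nonzero. This form vanishes to order $e-1$ at $\infty$, which proves (a).

For (e), we first show that $\beta$ is indecomposable. Suppose $\beta=u\circ v$ with $u,v\in\QQb(x)$ of degree $>1$. If $u$ is ramified at $v(\infty)$, then its index there is $e$ and $v$ is unramified at $\infty$. Any other point of $v^{-1}(v(\infty))$ is then a zero of $d\beta/\beta$ of order at least $e-1>d-1$, contradicting (a). So $u$ is unramified at $v(\infty)$, and $\deg v\ge e$. If $du/u$ had a zero $y$, then $y\ne v(\infty)$, and $d\beta/\beta=v^*(du/u)$ would have at least $e$ zeros in $v^{-1}(y)$, counted with multiplicity. This again contradicts (a). Hence $du/u$ has no zeros, and so has exactly two poles. Thus $u$ has a single zero and a single pole, and $\deg u$ divides all of $r_0,\dots,r_e$. This is impossible.

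The geometric monodromy group is therefore primitive. By (a), the branch cycle at $1$ has one cycle of length $e$, and its other cycles have length at most $d<e$. So a power of it is an $e$-cycle. By Jordan's theorem \cite[Theorem 3.3E]{DM}, a primitive group of degree $N$ containing a cycle of prime length $e\le N-3$ contains $A_N$. By (b), the branch cycle at $\infty$ is odd. This proves (e).
\end{proof}

\subsection{Covers with three branch points} \label{three}

Let $k\subset\QQb$ be a number field, $\omega\in H^2(k,C)$, and $S$ as in Section \ref{func}. Let $\Phi$ be a realization of $\omega$ on $\PP^1_k-S$, with group $H$. Choose $\beta$ as in Lemma \ref{funclem}, with $m=2|H|$. Let $S^*$ be the union of $\{0,1,\infty\}$, $\beta(S)$ and the branch locus of $\beta$. This set is $\Gamma_\QQ$-stable. By (a) and (d),
\begin{equation} \label{dropeq}
   n(S^*)<n(S)\ \text{ if }n(S)>0,\qquad
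   S^*=\{0,1,\infty\}\ \text{ if }n(S)=0 .
\end{equation}
Put $U=\PP^1_k-S^*$ and $V=\beta^{-1}(U)$. Let $\Psi:\pit(U)\to H\wr S_N$ be induced by $\Phi$, and put $G=\Psi(\Delta_U)$.

\begin{prop} \label{stepprop}
The homomorphism $\Psi$ has image $G$ and is a realization of $\omega$. The field of moduli of the $G$-cover $\Psi|_{\Delta_U}$ contains that of the $H$-cover $\Phi|_{\Delta_V}$.
\end{prop}

\begin{proof}
{\bf Step 1:} {\em Lemma \ref{wreathlem} applies to $G$.} Condition (i) follows from (I1) and (e).

Consider $\theta=\Psi(\gamma_1)^{d!\,m}$, where $\gamma_1$ generates an inertia group at $1$. By (a) and (I3), $\theta$ permutes $e$ blocks cyclically and fixes all others pointwise. Since $N\ge2e$, there is a conjugate $\theta'\in G$ of $\theta$ such that exactly one block $b$ is moved by both. The commutator $\theta\theta'\theta^{-1}\theta'^{-1}$ permutes $b,\theta b,\theta'b$ cyclically and fixes all other blocks pointwise. This is (ii).

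Let $s\in S$ and $t=\beta(s)$. By (b), $t\ne\infty$. We claim that $\beta^{-1}(t)$ contains two points $x_1,x_2\notin S$ whose ramification indices are prime to $m$. For $t=0$ this is (c). For $t\ne0$, (a) shows that the ramified points of the fiber have total multiplicity at most $e+2(d-1)$. So at least $N-e-2(d-1)-|S|\ge2$ points of the fiber are unramified and outside $S$, which proves the claim. By (I3), the element $\Psi(\gamma_t)^{e_se_{x_1}e_{x_2}}$ fixes two blocks pointwise. It acts on a third by a generator of an inertia group of $\Phi$ at $s$, because $e_{x_1}e_{x_2}$ is prime to $|H|$. These inertia groups generate $H$ as a normal subgroup, since $\PP^1$ is simply connected. This is (iii).

\vspace{1ex}
{\bf Step 2:} {\em the image of $\Psi$ is $G$.} Let $F$ be the completion of $k(U)$ at $\infty$, and put $\Dt=\Gamma_F\times_{\Gamma_k}\Gt$. This group maps to $\pit(U)$, and its image generates $\pit(U)$ together with $\Delta_U$. So it suffices to prove $\Psi(\Dt)\subset G$.

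The orbits of $\Dt$ on the set of blocks correspond to the poles $x$ of $\beta$. Since $x$ is rational, the stabilizer $\Dt_x$ has index $e_x$ in $\Dt$ and maps onto $\Gt$. Since $x\notin S$, the restriction of $\Phi\ab$ to $\Dt_x$ comes from a homomorphism $\chi_x:\Gt\to H\ab$. We regard $\chi_x$ as a character of $\Dt$. By (I4), the double coset formula and (b),
\[
   \nu\circ\Psi|_{\Dt}
   =\prod_x \operatorname{cor}_{\Dt_x}^{\Dt}\bigl(\chi_x|_{\Dt_x}\bigr)
   =\prod_x\chi_x^{e_x}=1 .
\]
Thus $\Psi(\Dt)\subset\ker\nu$. In particular, $\Psi(\gamma_\infty)$ lies in $G\cap\ker\nu$, and it is odd on the blocks by (b). Together with Lemma \ref{wreathlem}, this gives $\ker\nu\subset G$. Hence $\Psi(\Dt)\subset G$.

\vspace{1ex}
{\bf Step 3:} {\em the center.} By (I2), $\Psi$ maps $C$ isomorphically onto the diagonal copy of $Z(H)$. This group is central in $H\wr S_N$. It lies in $G$ by Step 2, and it contains $Z(G)$ by Lemma \ref{wreathlem}. So $\Psi$ is a realization of $\omega$.

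\vspace{1ex}
{\bf Step 4:} {\em the field of moduli.} The map $\beta:V\to U$ is defined over $\QQ$. Suppose that $\sigma\in\Gamma_\QQ$ fixes the isomorphism class of the $G$-cover. Lift $\sigma$ to $\sigma^*\in\pi_1(V_\QQ)\subset\pi_1(U_\QQ)$. There is a $g\in G$ with
\[
   \Psi(\sigma^*\gamma\sigma^{*-1})=g\Psi(\gamma)g^{-1},\qquad\gamma\in\Delta_U .
\]
The action of $\Delta_U$ on the set of blocks extends to $\pi_1(U_\QQ)$. Since $Z(S_N)=1$, the elements $g$ and $\sigma^*$ induce the same permutation. So $g$ stabilizes the first block and acts on it by some $h\in H$. By (I1), $\Phi(\sigma^*\gamma\sigma^{*-1})=h\Phi(\gamma)h^{-1}$ for $\gamma\in\Delta_V$. Thus $\sigma$ fixes the isomorphism class of the $H$-cover.
\end{proof}

\begin{thm} \label{mainthm}
Let $C$ be a finite abelian group, $k$ a field of characteristic $0$, and $\omega\in H^2(k,C)$.
\begin{enumerate}
\item[(i)] If $k$ is a number field, there are a finite group $G$ with center $C$ and a $G$-cover with branch locus $\{0,1,\infty\}$ whose field of moduli is exactly $k$ and whose obstruction is $\omega$.
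\item[(ii)] In general, $\omega$ is realized by a $G$-cover with branch locus $\{0,1,\infty\}$ if and only if it is the restriction of a class over a number field contained in $k$. This holds for every $\omega$ if $k$ is a $p$-adic field or $\RR$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Start with the cover of Proposition \ref{anyprop}. After a change of coordinate over $k$, it is unramified at $\infty$. After a further translation, the sum of its branch points generates $k$ over $\QQ$. Its field of moduli is then exactly $k$. Let $S$ be the set of all $\Gamma_\QQ$-conjugates of its branch points.

Apply Proposition \ref{stepprop} repeatedly, moving $\infty$ out of $S^*$ by an element of $\mathrm{PGL}_2(\QQ)$ before each new step. Each cover obtained realizes $\omega$, so its field of moduli is contained in $k$. By the last assertion of the proposition it equals $k$. By \eqref{dropeq}, we reach $S^*=\{0,1,\infty\}$ after at most $n(S)+1$ steps. All three points are branched, because the group is not cyclic.

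(ii) The condition is sufficient by (i) and base change. Conversely, a $G$-cover with branch locus $\{0,1,\infty\}$ descends uniquely to $\QQb$. If $k$ is a field of moduli, then $k$ contains the field of moduli $k'$ of the descended cover, and the obstruction comes from the number field $k'$. Finally, if $k$ is $p$-adic or $\RR$, then $\Gamma_k=\Gamma_{k\cap\QQb}$. So $H^2(k,C)$ is the direct limit of the groups $H^2(k',C)$ over the number fields $k'\subset k$.
\end{proof}

The construction has content even for $C=1$.

\begin{cor} \label{belyicor}
Every smooth, projective, geometrically connected curve $X$ over a number field $k$ has a map to $\PP^1_k$, unramified outside $\{0,1,\infty\}$, whose arithmetic and geometric monodromy groups coincide.
\end{cor}

\begin{proof}
A general pencil $X\to\PP^1_k$ of large degree has geometric monodromy group $S_N$, so it defines a realization for $C=1$. Apply the steps above to it. At each step, the monodromy action of the composite map $X\to\PP^1_k$ factors through the induced homomorphism $\Psi$, and $\Psi(\pi_1(U))=\Psi(\Delta_U)$.
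\end{proof}

\subsection{Local and global fields of definition} \label{local}

We combine Theorem \ref{mainthm} with Poitou--Tate duality, for which we refer to \cite[\S8.6]{NSW}.

\begin{cor} \label{hassecor}
There is a $G$-cover with $Z(G)=\ZZ/8$, branch locus $\{0,1,\infty\}$ and field of moduli $k=\QQ(\sqrt7)$ which is defined over every completion of $k$, but not over $k$.
\end{cor}

\begin{proof}
The kernel of $H^2(k,\ZZ/8)\to\prod_vH^2(k_v,\ZZ/8)$ is dual to the kernel of $k^*/k^{*8}\to\prod_vk_v^*/k_v^{*8}$. It is classical that the latter is nonzero. Indeed, $16$ is an eighth power in a field if and only if one of $2,-2,-1$ is a square there. This fails in $k$ and holds in every $k_v$, since $\QQ_2(\sqrt7)=\QQ_2(\sqrt{-1})$. Apply Theorem \ref{mainthm} to a nonzero class in the first kernel.
\end{proof}

\begin{cor} \label{placecor}
Let $\Sigma$ be a finite set of places of $\QQ$. The following are equivalent.
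\begin{enumerate}
\item[(i)] For some $G$, there is a $G$-cover with field of moduli $\QQ$ which is defined over $\QQ_v$ exactly for $v\notin\Sigma$.
\item[(ii)] There is such a cover with branch locus $\{0,1,\infty\}$.
\item[(iii)] $\Sigma$ is not one of $\{2\}$, $\{3\}$, $\{\infty\}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{mainthm}, both (i) and (ii) say that, for some $C$, a class in $H^2(\QQ,C)$ is nonzero exactly at the places of $\Sigma$. The case $\Sigma=\emptyset$ is clear. If $|\Sigma|\ge2$, write $\Sigma$ as a union of $j$ pairs, and take $C=\{\pm1\}^j$ and the quaternion classes ramified at these pairs.

Let $\Sigma=\{v\}$. Write $\mu(F)$ for the group of roots of unity of a field $F$. Local duality gives $H^2(\QQ_w,C)=\Hom(C,\mu(\QQ_w))^\vee$ for every place $w$, including $w=\infty$. The sequence
\[
  H^2(\QQ,C)\to\bigoplus_w\Hom(C,\mu(\QQ_w))^\vee\to\Hom(C,\mu(\QQ))^\vee
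\]
is exact. So a class supported exactly at $v$ exists for some $C$ if and only if $\mu(\QQ_v)\ne\{\pm1\}$, that is, if and only if $v\notin\{2,3,\infty\}$.
\end{proof}

\subsection{Some groups of order prime to $p$} \label{groups}

Fix a prime $p$ and an integer $n\ge2$ prime to $p$. For $i=1,2$, let $G_i$ be the group of unitriangular $3\times3$ matrices over $\ZZ/n$, with standard generators $x$ and $y_i$. These generators have order $n$, and every conjugate of $y_i$ in $G_i$ has the form $x^ay_ix^{-a}$. Put
\[
   \Lambda_0=G_1*_{\gen x}G_2 .
\]
Let $\delta$ be the automorphism of $\Lambda_0$ which is the identity on $G_1$ and conjugation by $x$ on $G_2$. It has order $n$. In Section \ref{tame} it will appear as a Dehn twist.

\begin{prop} \label{groupprop}
Let $C$ be a finite abelian group of order prime to $p$, and let $c\in C$. There is a finite quotient $G$ of $\Lambda_0$, of order prime to $p$ and with center $C$, into which $G_1$ and $G_2$ inject, and which contains an element $z$ such that $z^n=c$ and conjugation by $z$ is induced by $\delta$.
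\end{prop}

We need some preparation. Let $A$ be the abelian group of order $n|C|$ obtained from $C$ by adjoining an element $\zeta$ with $\zeta^n=c$. Let $A$ act on $\Lambda_0$, with $\zeta$ acting by $\delta$ and $C$ trivially. Put
\[
   \Lambda=\Lambda_0\rtimes A,\qquad \Lb=\Lambda/C=\Lambda_0\rtimes\gen\delta .
\]
Thus $\Lb$ is the special case $C=1$ of $\Lambda$. Call a quotient of $\Lambda$ {\em regular} if $\Lambda_0$ maps onto it. Since $\Lambda/\Lambda_0$ is abelian, a quotient is regular if and only if its abelianization is.

In $\Lb$, the elements $z_1=\delta$ and $z_2=x^{-1}\delta$ centralize $G_1$ and $G_2$, respectively, and
\[
   \Lb=(G_1\times\gen{z_1})*_B(G_2\times\gen{z_2}),\qquad B=\gen{z_1,z_2}\cong(\ZZ/n)^2 .
\]
The index of $B$ in each factor is $n^2\ge4$. We use the following consequences of the action on the associated tree \cite{Trees}. Every element of finite order is conjugate into a factor. Every torsion-free subgroup of finite index is free of rank at least $2$. Every finite normal subgroup lies in $B$. In fact such a subgroup is trivial, because $z_1^az_2^b$ stays in $B$ under conjugation by $y_1$ only if $n\mid b$, and under conjugation by $y_2$ only if $n\mid a$.

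\begin{lem} \label{centerlem}
Let $K\subset\Lambda$ be a torsion-free normal subgroup of finite index, and let $\ell$ be an odd prime not dividing this index. Put $K_\ell=K'K^\ell$.
\begin{enumerate}
\item[(i)] The kernel of the action of $\Lambda$ on $K/K_\ell$ is $KC$.
\item[(ii)] The group $\Lambda/K_\ell$ has center $C$ and the same abelianization as $\Lambda/K$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $K$ embeds in $\Lb$, so it is free of rank at least $2$. Its centralizer in $\Lambda$ meets $K$ trivially. It is therefore a finite normal subgroup, and hence equal to $C$. Let $\lambda\in\Lambda$ act trivially on $K/K_\ell$. Its action on $K\ab$ has finite order, so it is trivial by Minkowski's lemma. By a theorem of Baumslag and Taylor \cite{BT}, the kernel of $\mathrm{Out}(K)\to\Aut(K\ab)$ is torsion-free. So $\lambda$ acts on $K$ by an inner automorphism, and $\lambda\in KC$. This proves (i).

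Put $W=K/K_\ell$ and $P=\Lambda/K$. By Schur--Zassenhaus, $\Lambda/K_\ell=W\rtimes P$. Its abelianization is $W_P\times P\ab$, where $W_P$ denotes the coinvariants. The group $\Lambda$ is generated by elements of finite order, and these orders divide $|P|$. Hence $W_P=0$, and so $W^P=0$ because $\ell\nmid|P|$. By (i), the center lies in $W\times C$, so it equals $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{groupprop}]
All auxiliary primes are chosen different from $p$. Then all finite groups below have order prime to $p$.

\vspace{1ex}
{\bf Step 1:} {\em a regular quotient $M$ of $\Lb$ with free kernel.} Let $W=(\ZZ/n)^3$, with basis $w_1,w_2,w_3$. Let $y_1$ act on $W$ by $w_3\mapsto w_3+w_2$ and $y_2$ by $w_2\mapsto w_2+w_1$, each fixing the other two basis vectors. In the group $M_0=W\rtimes\gen{y_1,y_2}$, whose order divides $n^6$, put
\[
   z_1=w_1+w_2,\qquad z_2=w_3,\qquad x=z_1-z_2 .
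\]
Then $y_i$ fixes $z_i$, and $y_1x=x-w_2$, $y_2x=x+w_1$. Both $(z_1,x,w_2)$ and $(z_2,x,w_1)$ are bases of $W$. Hence $W\rtimes\gen{y_i}\cong G_i\times\gen{z_i}$. We get a homomorphism $\Lb\to M_0$ which is injective on both factors, so its kernel is torsion-free. The image of $\Lambda_0$ contains $y_1,y_2,x,w_1,w_2$, so $M_0$ is regular.

Apply Lemma \ref{centerlem} to $\Lb$ and this kernel, with a large prime. We obtain a finite regular quotient $M=\Lb/F$ with trivial center, where $F$ is free. By Schreier's formula, we may assume that the rank of $F$ is at least $2+|A|$.

\vspace{1ex}
{\bf Step 2:} {\em a regular quotient $P$ of $\Lb$ which maps onto $M$, such that $\ker(P\to M)$ contains a copy of $A$ which is central in $P$.} Choose a prime $\ell>|M|^2$ not dividing $|A|$. By Lemma \ref{centerlem}(i), $M$ acts faithfully on $\Hom(F,\ZZ/\ell)$. As $Z(M)=1$, no nontrivial element acts by a scalar. The eigenspaces of the nontrivial elements thus form at most $|M|^2<\ell$ proper subspaces. Choose a character $\psi:F\to\ZZ/\ell$ outside their union. Its conjugates under $M$ are pairwise linearly independent.

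Let $L\subset(\ZZ/|A|)^\ell$ be the module of vectors with sum zero, with the standard bilinear form. Write $A$ additively for the moment, and form the Heisenberg group
\[
   E_0=\bigl(A\times(A\otimes L)\bigr)\rtimes L ,
\]
where $v\in L$ acts by $(a,w)\mapsto(a+w\cdot v,\,w)$. The cyclic shift $T$ of the coordinates acts on $E_0$, fixing $A$. Put $E=E_0\rtimes\gen T$, so that $A$ is central in $E$.

The shifts of $v_0=(1,-1,0,\dots,0)$ generate $L$, and $v_0\cdot Tv_0=-1$. Hence $E_0'=A$, and $E$ is generated by $T$, $v_0$ and the elements $a\otimes v_0$. Since $\ell\nmid|A|$, the operator $T-1$ is invertible on $L$, hence on $E_0/A$. It follows that $[E_0,E]=E_0$. It also follows that the normal closure of $T$ maps onto $E/A$, and therefore equals $E$. As $\gen T$ is a Sylow subgroup, every proper normal subgroup of $E$ lies in $E_0$.

By our bound on the rank, there is a surjection $\varepsilon:F\to E$. The group $\Aut(F)$ acts transitively on the nonzero elements of $\Hom(F,\ZZ/\ell)$, so we may assume that $\varepsilon$ lifts $\psi$. Inducing $\varepsilon$ gives $\varphi:\Lb\to E^M\rtimes M$. Let $P$ be its image.

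The group $\varphi(F)\subset E^M$ maps onto each factor. By Goursat's lemma it maps onto each product of two factors, for otherwise two conjugates of $\psi$ would have the same kernel. We now use the standard argument with iterated commutators. Fix one factor. For each of the others, take an element of $\varphi(F)$ which is trivial there and has an arbitrary entry in the fixed factor. The iterated commutator of these elements is trivial outside the fixed factor. Since $E_0$ lies in every term of the lower central series of $E$, we get $E_0^M\subset\varphi(F)$. From $[E_0,E]=E_0$ we then get $E_0^M\subset P'$.

The group $P/E_0^M$ is a quotient of $\Lb/F'F^\ell$, which is regular by Lemma \ref{centerlem}(ii). Hence $P\ab$ is regular, and so is $P$. The diagonal copy of $A$ in $E_0^M$ is central in $P$.

\vspace{1ex}
{\bf Step 3:} {\em the group $G$.} Let $\iota:A\to Z(P)$ be the diagonal embedding. Define a homomorphism
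\[
   \varphi^*:\Lambda\to P,\qquad \gamma a\mapsto\varphi(\overline{\gamma a})\,\iota(a)
   \qquad(\gamma\in\Lambda_0,\ a\in A),
\]
where the bar denotes the image in $\Lb$. It maps $\Lambda_0$ onto $P$. Its kernel $K$ is torsion-free. Indeed, the image of $K$ in $\Lb$ lies in the free group $F$, and $\varphi^*$ is injective on $C$.

Apply Lemma \ref{centerlem} to $K$. We obtain a finite regular quotient $G$ of $\Lambda$ with center $C$. Its kernel is torsion-free, so $G_1$ and $G_2$ inject. Take for $z$ the image of $\zeta$.
\end{proof}

\subsection{Four branch points and tame reduction} \label{tame}

Let $k$ be a finite extension of $\QQ_p$, with ring of integers $\mathfrak o$, uniformizer $\pi$ and residue field $\FF_q$. Assume $p\nmid|C|$. Put $K=k((t))$, and let $\chi$ be the cyclotomic character. A generator $q_0$ of the inertia group $\hat\ZZ(1)$ of $K$ identifies the group $C(-1)=\Hom(\hat\ZZ(1),C)$ with $C$. The residue map, followed by evaluation at Frobenius, gives isomorphisms
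\begin{equation} \label{reseq}
   H^2(k,C)\cong H^1(\FF_q,C(-1))\cong C/C^{q-1}.
\end{equation}

We use two results of Wewers. Let $f_t$ be a $G$-cover with $Z(G)=C$ and field of moduli $K$. Choose $h_\sigma$ as in \eqref{fomeq}, and regard $\Gamma_k$ as a subgroup of $\Gamma_K$.
\begin{enumerate}
\item[(W1)] \cite[Proposition 2.2]{W}. Put $a=h_{q_0}$. The residue of $\omega(f_t)$ in $H^1(k,C(-1))$ is the class of the cocycle $\sigma\mapsto a\,(h_\sigma ah_\sigma^{-1})^{-1/\chi(\sigma)}$.
\item[(W2)] \cite[Theorem 2.20]{W}. Suppose that $p\nmid|G|$, and that the branch locus is defined by a polynomial over $\mathfrak o[[t]]$ whose discriminant is a unit times a power of $t$. Then $f_t$ specializes at $t=\pi$ to a $G$-cover $f_\pi$ with field of moduli $k$. The residue of $\omega(f_t)$ is inflated from a class in $H^1(\FF_q,C(-1))$, and this class is the residue of $\omega(f_\pi)$.
\end{enumerate}

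\begin{thm} \label{tamethm}
Let $k$ be a finite extension of $\QQ_p$, and let $C$ be a finite abelian group of order prime to $p$. Every nonzero class $\omega\in H^2(k,C)$ is realized by a $G$-cover with $p\nmid|G|$ and branch locus $\{0,\pi,1,\infty\}$.
\end{thm}

\begin{proof}
Put $n=q-1$. By \eqref{reseq}, we have $n\ge2$. Let $U=\PP^1_K-\{0,t,1,\infty\}$, with a constant base point. The stable reduction at $t=0$ has two components. One carries $1$, $\infty$ and the base point, and the other carries $0$ and $t$.

We apply the description of the Galois action in \cite[\S2.3]{W}, namely Theorem 2.12, Proposition 2.15 and the paragraph following it. It provides free generators $\gamma_0,\gamma_1,\gamma_2$ of $\Delta_U$, where $\gamma_0$ is a loop around the node, with the following properties. The elements
\[
   \gamma_2,\qquad \gamma_2^{-1}\gamma_0,\qquad \gamma_1,\qquad (\gamma_0\gamma_1)^{-1}
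\]
generate inertia groups at $0,t,1,\infty$. Let $\Pi_i$ be the closed subgroup generated by $\gamma_0$ and $\gamma_i$. For every $\sigma\in\Gamma_K$, there are $\alpha,\alpha_1\in\Pi_1$ and $\alpha_2\in\Pi_2$ such that
\begin{equation} \label{acteq}
   {}^\sigma\gamma_0=\alpha\gamma_0^{\chi(\sigma)}\alpha^{-1},\qquad
   {}^\sigma\gamma_i=(\alpha\alpha_i)\gamma_i^{\chi(\sigma)}(\alpha\alpha_i)^{-1}\quad(i=1,2).
\end{equation}
Finally, a suitable generator $q_0$ acts as the full twist of $0$ and $t$. That is, it fixes $\gamma_0$ and $\gamma_1$ and sends $\gamma_2$ to $\gamma_0\gamma_2\gamma_0^{-1}$.

Use this $q_0$ in \eqref{reseq}, and let $c\in C$ represent $\omega$. Take $G$ and $z$ from Proposition \ref{groupprop}. Define a $G$-cover $f_t$ by
\[
   \Phi(\gamma_0)=x,\qquad\Phi(\gamma_1)=y_1,\qquad\Phi(\gamma_2)=y_2 .
\]
All four points are branched, because $G_1$ and $G_2$ inject into $G$.

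Since $k$ contains the $n$th roots of unity, $\chi(\sigma)\equiv1\pmod n$ for all $\sigma\in\Gamma_K$. As $\Phi(\alpha_i)\in G_i$, there are integers $a_i$ with $\Phi(\alpha_i)y_i\Phi(\alpha_i)^{-1}=x^{a_i}y_ix^{-a_i}$. By \eqref{acteq}, equation \eqref{fomeq} holds with
\[
   h_\sigma=\Phi(\alpha)\,x^{a_1}z^{a_2-a_1}.
\]
So $K$ is a field of moduli of $f_t$. We may take $h_{q_0}=z$. Every $h_\sigma$ commutes with $z$, because $\Phi(\alpha)\in G_1$ and $z$ centralizes $G_1$. By (W1), the residue of $\omega(f_t)$ is the class of
\[
   \sigma\longmapsto z^{1-1/\chi(\sigma)},\qquad\sigma\in\Gamma_k .
\]
This cocycle is unramified, since $z$ has order prime to $p$. Its value at Frobenius is $z^{n/q}=c^{1/q}$, which is congruent to $c$ modulo $C^n$.

As $q\ge3$, an element of $\mathrm{PGL}_2(\mathfrak o)$ moves all four branch points into $\mathfrak o[[t]]$. Their discriminant is then a unit times $t^2$. So (W2) applies, and $\omega(f_\pi)$ corresponds to $c$ under \eqref{reseq}. Hence $\omega(f_\pi)=\omega$.
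\end{proof}

\begin{rem}
Suppose that $p\nmid|G|$ and that $f$ has field of moduli $k$ and at most three branch points. If these are $k$-rational, they can be moved into $\{0,1,\infty\}$, and $\omega(f)=0$ by \cite{DH}. In general they become rational over an extension of degree dividing $6$, so $6\,\omega(f)=0$ by corestriction. Thus the number four in Theorem \ref{tamethm} is minimal among covers with rational branch points, and it is minimal among all covers if $6\omega\ne0$.
\end{rem}

\end{document}
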